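\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ball}[3]{B_{#1}(#2,#3)}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Trees of Uniform Volume Growth from Shifting Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontogeorgiou and Winter proved that every super-additive and eventually log-concave function $g$ is the uniform volume growth of a tree, and also of a unimodular random rooted tree. We give a short proof of both results with the same bounds: up to constant factors, every ball of radius $r$ has between $g(r/4)$ and $g(4r)$ vertices. Our tree is given by one formula. A vertex consists of a level and a word, and its parent is obtained by shifting an initial part of the word. The size of a ball is found by counting the digits that are shifted out.
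\end{abstract}

\maketitle

\section{Introduction}

For a vertex $v$ of a graph $G$, let $\ball Gvr$ be the set of vertices at distance at most $r$ from $v$. The graph has \emph{uniform growth} $g$ if there are constants $c_1,c_2,C_1,C_2>0$ with
\[
C_1\cdot g(c_1r)\le|\ball Gvr|\le C_2\cdot g(c_2r)\quad\text{for all $v\in V(G)$ and $r\ge1$}.
\]
Vertex-transitive graphs are the basic examples. Their growth can be \emph{intermediate}, that is, super-polynomial and sub-exponential \cite{grigorchuk}, but if it is polynomial then the exponent is an integer \cite{trofimov}.

Without transitivity there is more freedom. Benjamini and Schramm \cite{BS} found trees and planar triangulations of uniform polynomial growth with non-integer exponents. Further graphs of prescribed polynomial or doubling growth are due to Barlow \cite{barlow}, Ebrahimnejad and Lee \cite{EL}, and Murugan \cite{murugan}. Benjamini asked whether a unimodular random tree can have uniform intermediate growth. Kontogeorgiou and Winter \cite{KW} showed that it can, by realizing every sufficiently regular function between linear and exponential.

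Their proof is the only earlier one that we know of. It glues finite trees recursively, with the new edges equidistributed on all smaller scales at once. The numbers of copies come from rounding the ratios $g(2^{n+1})/g(2^n)$. Rounding spoils log-concavity, and the damage is controlled by a potential function, built from an infinite product that is analyzed in an appendix. The proof in this article needs no recursive gluing, no equidistribution and no potential function.

\subsection{Main results}

We reprove Theorems 1 and 2 of \cite{KW}, including the factors $1/4$ and $4$ obtained there.

\begin{main}\label{main}
Let $g\colon\RR_{\ge0}\to\RR_{\ge0}$ be super-additive and eventually log-concave. Then there are a one-ended tree $T$ and constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:main}
C_1\cdot g(r/4)\le|\ball Tvr|\le C_2\cdot\max\{1,g(4r)\}\quad\text{for all $v\in V(T)$ and $r\ge0$}.
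\end{equation}
In particular, $T$ has uniform growth $g$.
\end{main}

\begin{main}\label{unimain}
For the same $g$, $C_1$ and $C_2$, there is a unimodular random rooted tree $(\mathcal T,\omega)$ that almost surely satisfies \eqref{eq:main} at every vertex and for every radius.
\end{main}

The maximum in \eqref{eq:main} matters only for bounded $r$. It cannot be omitted, because super-additivity forces $g(0)=0$.

Several ingredients have precedents. Describing a regular tree by levels and words is standard for lamplighter graphs \cite{woess}. Digits that can be changed only at regularly spaced places occur in Laakso's spaces \cite{laakso} and their variants \cite{barlow,murugan}. Rounding periods down to powers of two is a familiar device in scheduling \cite{pinwheel}, and Lemma~\ref{lem:concave} adapts the classical replacement of a modulus of continuity by a concave one \cite[Chapter 2]{DL}. As in \cite{KW}, the random tree is a Benjamini--Schramm limit. The new ingredient is the shifting rule of Construction~\ref{constr:T}.

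\subsection{Notes on notation}

A function $g\colon\RR_{\ge0}\to\RR_{\ge0}$ is \emph{super-additive} if $g(r+s)\ge g(r)+g(s)$ for all $r,s$. Such a function is non-decreasing. It is \emph{eventually log-concave} if, for some $r_0>0$, it is positive on $[r_0,\infty)$ and $\ln g$ is concave there. Powers of two include $2^0=1$.

\subsection{Overview}

Section~\ref{sec:construction} defines the tree. Section~\ref{sec:growth} counts its balls and chooses its parameters, which proves Theorem~\ref{main}. Section~\ref{sec:unimodular} deduces Theorem~\ref{unimain}. Section~\ref{sec:last}, which is not needed for either theorem, shows that the construction reproduces the uniform growth of any graph.

\section{The construction}\label{sec:construction}

Fix an integer $b\ge2$ and a sequence $q_1\le q_2\le\cdots$ of powers of two. The sequence may be infinite, finite or empty. Each term divides the next one. Put $t_0:=0$ and
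\[
t_i:=q_1+\cdots+q_i,\qquad N(r):=\#\{i\ge1: t_i\le r\}.
\]
A \emph{word} $x=x_1x_2\ldots$ has one digit $x_i\in\{0,\dots,b-1\}$ for each term $q_i$, and only finitely many of its digits are non-zero.

\begin{construction}\label{constr:T}
The vertices of $T$ are the pairs $(n,x)$, where the \emph{level} $n$ is a positive integer and $x$ is a word. If $q_1,\dots,q_d$ are the terms that divide $n$, then the \emph{parent} of $(n,x)$ is
\[
p(n,x):=(n+1,\;x_2\ldots x_d\,0\,x_{d+1}x_{d+2}\ldots).
\]
For $d=0$ the word is unchanged, and for $d=\infty$ it becomes $x_2x_3\ldots$. The edges of $T$ join each vertex to its parent.
\end{construction}

In other words, \emph{the digit in position $i$ moves one place to the left whenever $q_i$ divides the level}. A digit that moves out of position $1$ is discarded, and a position left empty is filled with $0$. For instance, with the sequence $1,2,2,4$ we get
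\[
(1,x_1x_2x_3x_4)\mapsto(2,0x_2x_3x_4)\mapsto(3,x_2x_30x_4)\mapsto(4,0x_30x_4)\mapsto(5,x_30x_40).
\]
The next lemma says that $r$ steps discard the first $N(r)$ digits and at most one more.

\begin{lemma}\label{lem:digits}
For integers $n\ge1$ and $r\ge0$ there is a set $D$ of positions with
\[
\{1,\dots,N(r)\}\subseteq D\subseteq\{1,\dots,N(r)+1\}
\]
such that $p^r(n,x)=p^r(n,y)$ if and only if $x$ and $y$ agree outside $D$.
\end{lemma}

\begin{proof}
Apply $p$ repeatedly to $(n,x)$ and follow the digit $x_i$. It makes its first move in one of the first $q_i$ steps. A move into a position $j\ge1$ takes place at a level divisible by $q_{j+1}$, hence by $q_j$, so the next move comes exactly $q_j$ steps later. Thus $x_i$ is discarded exactly $q_{i-1}+\cdots+q_1=t_{i-1}$ steps after its first move, that is, in a step whose number lies in $(t_{i-1},t_i]$.

Let $D$ be the set of those $i$ for which $x_i$ is discarded within $r$ steps. It contains every $i$ with $t_i\le r$ and no $i$ with $t_{i-1}\ge r$, which gives the two inclusions. The word of $p^r(n,x)$ consists of zeros and of the digits $x_i$ with $i\notin D$. Neither $D$ nor the positions of these digits depend on $x$, and the lemma follows.
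\end{proof}

\begin{observation}\label{obs:tree}
$T$ is a one-ended tree of maximum degree at most $b+1$.
\end{observation}

\begin{proof}
Every vertex has just one neighbor on a higher level, so a path can only ascend and then descend. For the same reason there is no cycle, since a lowest vertex on it would have two higher neighbors. As levels are positive, every ray has the form $v,pv,p^2v,\dots$. By Lemma~\ref{lem:digits} each such sequence merges with the ray of all vertices $(n,00\ldots)$. Hence $T$ is connected and one-ended. Finally, $p$ discards at most one digit, so a vertex has at most $b$ children.
\end{proof}

\section{Uniform volume growth}\label{sec:growth}

We first show that balls of radius $r$ have about $r\,b^{N(r)}$ vertices.

\begin{proposition}\label{prop:balls}
For every vertex $v$ and every integer $r\ge0$,
\begin{equation}\label{eq:balls}
|\ball Tv{3r}|\ge(r+1)\,b^{N(r)}\qquad\text{and}\qquad|\ball Tvr|\le(2r+1)\,b^{N(r)+1}.
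\end{equation}
\end{proposition}

\begin{proof}
Let $0\le j\le r$, and let $w$ arise from $p^jv$ by choosing the first $N(r)$ digits freely. By Lemma~\ref{lem:digits} we have $p^rw=p^{r+j}v$, so $w$ is within distance $2r+j\le3r$ of $v$. This gives $b^{N(r)}$ vertices of $\ball Tv{3r}$ on each of $r+1$ different levels.

Now let $w\in\ball Tvr$. The path from $v$ to $w$ ascends and then descends, so $p^iv=p^jw$ with $i+j\le r$. Therefore $p^rw=p^{r+i-j}v$ is one of the $2r+1$ vertices $v,pv,\dots,p^{2r}v$. By Lemma~\ref{lem:digits}, each of them has at most $b^{N(r)+1}$ preimages under $p^r$.
\end{proof}

\begin{example}\label{ex:growth}
For $q_i=2^{i-1}$ we have $N(r)=\lfloor\log_2(r+1)\rfloor$, and $T$ has uniform growth $r^{1+\log_2b}$. For $q_i=1$ we obtain the $b$-ary canopy tree, of exponential growth. If $q_i$ is the largest power of two not exceeding $i$, then $i^2/4\le t_i\le i^2$, and $T$ has uniform intermediate growth $e^{\sqrt r}$.
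\end{example}

For general $g$ we want $b^{N(r)}$ to be close to $g(r)/r$. Since the $q_i$ are non-decreasing, $N$ is essentially concave, whereas $\ln(g(r)/r)$ need not be. So we first replace the latter by a concave function.

\begin{lemma}\label{lem:concave}
Let $g$ be super-additive, and positive and log-concave on $[r_0,\infty)$. Then there is a non-decreasing concave function $H\colon\RR_{\ge0}\to\RR$ with
\[
\tfrac12\,g(r)\le r\,e^{H(r)}\le g(2r)\quad\text{for all $r\ge r_0$}.
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:H}
H(r):=\inf_{s\ge r_0}\ell_s(r),\qquad\text{where}\quad \ell_s(r):=\ln\frac{g(s)}s+\frac rs\ln\frac{g(2s)}{g(s)}.
\end{equation}
Each $\ell_s$ is affine and non-decreasing, so $H$ is concave and non-decreasing. Let $r\ge r_0$. The choice $s=r$ gives the upper bound. For the lower bound we check that $\ell_s(r)\ge\ln(g(r)/(2r))$ for all $s\ge r_0$.

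If $s\ge r$, then super-additivity gives $g(s)\ge\lfloor s/r\rfloor\, g(r)\ge\frac s{2r}\,g(r)$, and so
\[
\ell_s(r)\ge\ell_s(0)\ge\ln\frac{g(r)}{2r}.
\]
The case $r=r_0$ also shows that $H$ is finite. If $s\le r$, then $s+r\ge2s$. At this point the concave function $\ln g$ lies below its secant through $s$ and $2s$, and so
\[
\ln g(r)\le\ln g(s+r)\le\ln g(s)+\frac rs\ln\frac{g(2s)}{g(s)}=\ell_s(r)+\ln s\le\ell_s(r)+\ln r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:periods}
For every non-decreasing concave $H\colon\RR_{\ge0}\to\RR$ one can choose $b$ and $q_1,q_2,\dots$ so that
\[
\tfrac1b\,e^{H(r)-H(0)}\le b^{N(r)}\le e^{H(2r)-H(0)}\quad\text{for all $r\ge0$}.
\]
\end{lemma}

\begin{proof}
We may assume $H(0)=0$. Choose an integer $b>e^{H(1)}$. Let $\rho_i$ be the least $r$ with $H(r)\ge i\ln b$, for all $i\ge0$ for which $H$ reaches this value. Then $\rho_0=0$ and $\rho_1>1$, and the minima exist because $H$ is continuous on $[1,\infty)$.

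Concavity gives $\rho_i\le\frac12(\rho_{i-1}+\rho_{i+1})$, so the gaps $\rho_i-\rho_{i-1}$ are non-decreasing and at least $1$. Let $q_i$ be the gap $\rho_i-\rho_{i-1}$ rounded down to a power of two. Summing, we get $t_i\le\rho_i\le2t_i$. Exactly $\lfloor H(r)/\ln b\rfloor$ indices $i\ge1$ satisfy $\rho_i\le r$, and therefore
\[
\lfloor H(r)/\ln b\rfloor\le N(r)\le H(2r)/\ln b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $H$ from Lemma~\ref{lem:concave}, take $b$ and the $q_i$ from Lemma~\ref{lem:periods}, and let $T$ be the resulting one-ended tree. The two lemmas give constants $c,C>0$ with
\[
c\cdot g(r)\le r\,b^{N(r)}\le C\cdot g(4r)\quad\text{for all $r\ge r_0$}.
\]
Let $r\ge r_1:=\max\{12,4r_0\}$ and $m:=\lfloor r/3\rfloor$, so that $m\ge r/4\ge r_0$. Applying \eqref{eq:balls} to $m$ and to $\lfloor r\rfloor$ yields
\[
c\cdot g(r/4)\le m\,b^{N(m)}\le|\ball Tvr|\le3r\,b^{N(r)+1}\le3bC\cdot g(4r).
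\]
For $r<r_1$ we have $g(r/4)\le g(r_1)$ and $1\le|\ball Tvr|\le3bC\cdot g(4r_1)$, so these radii are covered by adjusting the constants.
\end{proof}

\section{Unimodular random trees}\label{sec:unimodular}

A random rooted graph $(G,o)$ is \emph{unimodular} if
\[
\mathbb E\sum_{v\in V(G)}f(G,o,v)=\mathbb E\sum_{v\in V(G)}f(G,v,o)
\]
for every non-negative Borel function $f$ of isomorphism classes of doubly rooted graphs. We use one standard fact \cite{BS,AL}. Let $F_1,F_2,\dots$ be finite graphs with a common degree bound, and let $o_k$ be a uniformly random vertex of $F_k$. Then there is a unimodular random rooted graph $(G,o)$ such that, along a subsequence and for every $R$, the rooted $R$-ball around $o_k$ converges in distribution to the rooted $R$-ball around $o$. It is called a \emph{Benjamini--Schramm limit}.

\begin{proof}[Proof of Theorem~\ref{unimain}]
Let $T$ be the tree from the proof of Theorem~\ref{main}. Let $F_k$ be the finite forest induced in $T$ by the vertices $(n,x)$ with $n\le k$ and $x_i=0$ for all $i>k$. Let $(\mathcal T,\omega)$ be a Benjamini--Schramm limit of these forests. It is a unimodular random rooted tree. The bounds \eqref{eq:main} were derived from \eqref{eq:balls} alone, so it suffices to show that $\mathcal T$ almost surely satisfies \eqref{eq:balls}.

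The upper bound in \eqref{eq:balls} passes from $T$ to its subgraph $F_k$. The lower bound holds in $F_k$ at every vertex $v$ of level at most $k-2r$. Indeed, its proof changes only the first $N(r)\le r\le k$ digits and ascends at most $2r$ levels above $v$. Since digits only move to the left, all the paths it uses stay in $F_k$.

Fix an integer $m$ and consider the event that \eqref{eq:balls} holds for all $r\le m$ at all vertices within distance $m$ of the root. This event depends only on the $4m$-ball around the root. In $F_k$ it occurs whenever $o_k$ has level at most $k-3m$. All $k$ levels of $F_k$ have the same size, so its probability is at least $1-3m/k$. Hence it has probability $1$ in $(\mathcal T,\omega)$, and we intersect over all $m$.
\end{proof}

Applied to the last sequence in Example~\ref{ex:growth}, this argument answers Benjamini's question even without Lemmas~\ref{lem:concave} and~\ref{lem:periods}.

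\section{Concluding remarks and open questions}\label{sec:last}

\subsection{The growth of an arbitrary graph}

The hypotheses on $g$ served only to produce the function $H$. Formula \eqref{eq:H} also produces one from the ball sizes of a graph.

\begin{proposition}\label{prop:graphs}
Let $G$ be an infinite connected graph of bounded degree, and let $V_-(r)$ and $V_+(r)$ be the smallest and the largest size of an $r$-ball in $G$. Then there is a non-decreasing concave function $H\colon\RR_{\ge0}\to\RR$ with
\[
\tfrac14V_-(r)\le r\,e^{H(r)}\le V_+(4r)\quad\text{for all integers $r\ge1$}.
\]
\end{proposition}

\begin{proof}
For integers $s\ge1$ put $K_s:=V_+(4s)/V_-(s)$ and
\[
\ell_s(r):=\ln\frac{V_-(s)}s+\frac rs\ln K_s,\qquad H(r):=\inf_s\ell_s(r).
\]
As $V_-(s)\ge s$ and $K_s\ge1$, the function $H$ is finite, concave and non-decreasing. The choice $s=r$ gives the upper bound.

Let $s\ge r$. Along a geodesic starting at any vertex $v$, the $r$-balls centered at distances $0,3r,6r,\dots$ from $v$ are disjoint, and at least $\max\{1,(s-r)/(3r)\}\ge s/(4r)$ of them lie in $\ball Gvs$. Hence $\ell_s(r)\ge\ln(V_-(s)/s)\ge\ln(V_-(r)/(4r))$.

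Let $s\le r$. In a $3s$-ball choose a maximal set of vertices with pairwise distances greater than $2s$. Their $s$-balls are disjoint and lie in a $4s$-ball, so there are at most $K_s$ of them. Their $2s$-balls cover the $3s$-ball. By induction on $j\ge1$, every $(j+1)s$-ball is covered by at most $K_s^{j-1}$ balls of radius $2s$. With $j=\lfloor r/s\rfloor$ this gives
\[
V_+(r)\le K_s^{j-1}V_+(2s)\le K_s^{r/s}V_-(s),
\]
and hence $\ell_s(r)\ge\ln(V_+(r)/s)\ge\ln(V_-(r)/r)$.
\end{proof}

Using this in place of Lemma~\ref{lem:concave}, we see that the uniform growth of any infinite connected graph is also the uniform growth of a tree and of a unimodular random tree. This applies, for example, to Grigorchuk's group. Up to constant factors in the value and in the argument, the possible uniform growth functions are exactly the functions $re^{H(r)}$ with $H$ non-decreasing and concave.

\subsection{Questions from the original article}

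Kontogeorgiou and Winter ask whether a graph of uniform growth \emph{contains} a tree of the same uniform growth \cite[Question 5.1]{KW}. Proposition~\ref{prop:graphs} shows that such a tree exists abstractly, but we do not know how to find one inside the graph. They also prove a structure theorem for the limits of their particular finite trees, with a threshold near the growth $r^{\log\log r}$. That result concerns their construction and is not reproved here. We leave open whether the limits of the forests $F_k$ show a similar threshold.

\end{document}
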